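\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dM}{\partial M}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Cc}{\mathrm{C}^\infty_{\mathrm{c}}}
\newcommand{\Ci}{\mathrm{C}^\infty}
\newcommand{\Lt}{\mathrm{L}^2}
\newcommand{\Sob}[1]{\mathrm{H}^{#1}}
\newcommand{\Hloc}[1]{\mathrm{H}^{#1}_{\mathrm{loc}}}
\newcommand{\cH}{\check{\mathrm{H}}}
\newcommand{\hH}{\hat{\mathrm{H}}}
\newcommand{\Dinf}{\mathrm{D}^\infty}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
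\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The trace theorem without geometric assumptions]{The trace theorem for first-order elliptic operators without geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bär and Bandara determined the boundary values of the maximal domain of a first-order elliptic operator on a manifold with noncompact boundary.
They assume a uniform collar, uniform remainder bounds and a selfadjoint adapted boundary operator.
We show that completeness of the operator and its adjoint is enough: the trace theorem then holds with a canonical selfadjoint elliptic pseudo-differential operator on the boundary.
For a Dirac-type operator on any complete manifold, the boundary operator can be chosen adapted, properly supported and essentially selfadjoint.
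In general it cannot be chosen differential, because that forces the trace-free second fundamental form to be bounded.
When the collar and the remainder bounds are available, we keep the differential operator and drop its selfadjointness.
As an application, we obtain Fredholm boundary conditions of Atiyah-Patodi-Singer type from lower curvature bounds alone.
\end{abstract}
\maketitle

\tableofcontents

\parindent0cm
\setlength{\parskip}{0.6\baselineskip}

\section{Introduction}

The closed extensions of a first-order elliptic operator $D$ are governed by the boundary values of sections in its maximal domain.
Since the work of Atiyah, Patodi and Singer \cite{APS}, these have been studied through the spectral theory of an \emph{adapted boundary operator} $A$.
For compact boundary, the boundary values form a space $\cH(A)$ which has Sobolev order $\frac12$ on the negative and $-\frac12$ on the positive spectral subspace of $A$.
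This trace theorem is due to Bär and Ballmann \cite{BB12} for selfadjoint $A$, and to Bär and Bandara \cite{BBan22} in general.
Bandara, Goffeng and Saratchandran \cite{BGS} treat operators of any order on compact manifolds by means of Calderón projectors.

For noncompact boundary, Große and Nakad \cite{GN} studied spin$^c$ Dirac operators in bounded geometry, and Braverman and Shi \cite{BS} studied Callias-type operators.
The most general trace theorem known to us is Theorem~2.4 of Bär and Bandara \cite{BBan24}.
Besides their \emph{minimal setup}, whose only global requirement is completeness of $D$ and $D^\dagger$, it needs a \emph{geometric setup}.
This consists of an essentially selfadjoint adapted differential operator, a collar of uniform width, and uniform bounds on the deviation of $D$ from a product.
More recently, Tony \cite{Tony} extended the theory for compact boundary to Hilbert $\mathrm{C}^*$-module bundles, and Lyko \cite{Lyko} and Engel and Lyko \cite{EL} studied the K-homology classes of boundary conditions on noncompact manifolds.

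In this paper we ask whether the trace theorem holds in the minimal setup alone.
The answer is yes if the boundary operator may be pseudo-differential, and no if it must be differential.

Theorem~\ref{Thm:Main} assigns to every $D$ in the minimal setup a selfadjoint elliptic pseudo-differential operator $\Ac$ of order one for which the trace theorem holds isometrically.
No symmetry of the symbol is required, and the remaining hypothesis, completeness, is necessary.
If completeness comes from a complete Riemannian metric, Theorem~\ref{Thm:Proper} makes the boundary operator properly supported and essentially selfadjoint.
This covers all Dirac-type operators on complete manifolds, and for these the boundary operator is adapted.

Theorem~\ref{Thm:Obstruction} shows that the larger class of operators is needed.
If the trace theorem holds for a Dirac-type operator and a selfadjoint adapted differential operator, then the differences of the principal curvatures of $\dM$ are bounded.
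There are counterexamples already among domains in Euclidean space.

We also improve the theorem for differential boundary operators.
Theorem~\ref{Thm:NonSA} replaces selfadjointness in the geometric setup by a resolvent bound far out on the imaginary axis.
The spectrum may then meet every vertical line, so the spectral projectors of \cite{BBan22} are not available.
Our proof uses neither such projectors nor a bounded $\mathrm{H}^\infty$-functional calculus.
Finally, Theorem~\ref{Thm:Fredholm} gives a Fredholm theorem for the Atiyah-Patodi-Singer condition of $\Ac$.

Several ingredients are known.
Encoding a dual pair of trace spaces by one positive operator, and splitting the pair by its spectral projectors, belongs to the abstract theory of Cojuhari and Gheondea \cite{CG} and Skrepek \cite{Skrepek}; see also Post \cite{Post} for first-order boundary triples.
What we add is that a particular function of this operator is elliptic and plays the role of the adapted operator.
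Defining $\cH(A)$ by a smooth weight is done in \cite{Tony}.
The deduction of trace estimates from extension estimates by duality follows \cite{BB12,BBan22,BBan24}.
The sensitivity of the trace space to terms of order $-1$, which underlies our obstruction, was observed for compact manifolds in \cite{BGS}.

\section{Setup and statement of main results}

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the sections involved, and $a\simeq b$ if also $b\lesssim a$.
Unlabelled norms are $\Lt$-norms, and $\ip{\cdot,\cdot}$ denotes the $\Lt$-product and the pairings which extend it.
Sections in $\Cc(M;E)$ need not vanish on $\dM$.
The formal adjoint of $D$ is $D^\dagger$.
The operator $D_{\min}$ is the closure of $D$ on sections with compact support in the interior, and $D_{\max}=(D^\dagger_{\min})^*$.
Graph norms are $\norm{u}_D^2=\norm{u}^2+\norm{Du}^2$.
For $0<T\le\infty$ we put $Z_T=[0,T)\times\dM$, and on such a cylinder
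\[
\norm{u}_{\partial_t+A}^2=\int_0^T\big(\norm{u(t)}^2+\norm{(\partial_t+A)u(t)}^2\big)\,dt .
\]
As in \cite{BBan24}, $\sigma_D(d\varphi)=[D,\varphi]$.
The words \emph{principal symbol} refer to the pseudo-differential convention, in which $D$ has principal symbol $i\sigma_D$.

\subsection{Minimal setup and the trace theorem}

Throughout, we work in the minimal setup of \cite{BBan24}:
\begin{enumerate}[label=(M\arabic*)]
\item $M$ is a smooth manifold of dimension $n\ge2$ with smooth boundary and a smooth positive measure $\mu$;
\item $\vec T$ is an inward vector field along $\dM$, and $\tau$ is the covector field with $\tau(\vec T)=1$ and $\tau|_{T\dM}=0$;
\item $E$ and $F$ are Hermitian vector bundles over $M$;
\item $D\colon\Ci(M;E)\to\Ci(M;F)$ is an elliptic differential operator of order one;
\item $D$ and $D^\dagger$ are complete, that is, compactly supported sections are dense in their maximal domains.
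\end{enumerate}
The boundary carries the measure $\mu_\tau$ with $\mu=|\tau|\otimes\mu_\tau$.
We set
\[
\sigma_0=\sigma_D(\tau),\qquad \gamma u=u|_{\dM},\qquad \gamma^\dagger v=\sigma_0^*v|_{\dM}.
\]
We use two facts from \cite[Theorems~2.1 and~2.2]{BBan24}, for $D$ and for $D^\dagger$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\Cc(M;E)$ is dense in $\dom(D_{\max})$, and $\gamma$ extends continuously to a map $\dom(D_{\max})\to\Hloc{-1/2}(\dM;E)$.
\item\label{F2} If $u\in\dom(D_{\max})$ and $\gamma u\in\Hloc{1/2}(\dM;E)$, then $u\in\Hloc{1}(M;E)$.
\end{enumerate}
The spaces to be determined are
\[
X=\gamma\dom(D_{\max})\quad\text{and}\quad Y=\gamma^\dagger\dom(D^\dagger_{\max}).
\]
With the quotient norms, such as $\norm{f}_X=\min\{\norm{u}_D:\gamma u=f\}$, they are Hilbert spaces continuously embedded in $\Hloc{-1/2}(\dM;E)$.

Let $\ell(x)=\sqrt{1+x^2}-x$, so that $\ell(-x)=1/\ell(x)$.
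For a selfadjoint operator $A$ on $\Lt(\dM;E)$, let $\cH(A)$ and $\hH(A)$ be the completions of $\dom(|A|^{1/2})$ in the norms
\begin{equation}\label{Eq:CheckSA}
\norm{f}_{\cH(A)}=\norm{\ell(A)^{1/2}f}\quad\text{and}\quad\norm{f}_{\hH(A)}=\norm{\ell(A)^{-1/2}f}.
\end{equation}
Up to equivalent norms these are the spaces of \cite{BBan24}:
\[
\cH(A)=\chi^-(A)\dom(|A|^{1/2})\oplus\chi^+(A)\dom(|A|^{1/2})^*,\qquad \hH(A)=\cH(-A),
\]
where $\chi^-$ and $\chi^+$ are the indicator functions of $(-\infty,0)$ and $[0,\infty)$.
The $\Lt$-product extends to a perfect pairing between them.

\begin{definition}\label{Def:Trace}
We say that \emph{the trace theorem holds for $(D,A)$} if:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\Cc(\dM;E)$ is a dense subspace of $\cH(A)$ and of $\hH(A)$;
\item $\gamma$ and $\gamma^\dagger$ extend from $\Cc$ to bounded surjections $\dom(D_{\max})\to\cH(A)$ and $\dom(D^\dagger_{\max})\to\hH(A)$;
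\item\label{T3} their kernels are $\dom(D_{\min})$ and $\dom(D^\dagger_{\min})$;
\item\label{T4} $\ip{Du,v}-\ip{u,D^\dagger v}=-\ip{\gamma u,\gamma^\dagger v}_{\cH(A)\times\hH(A)}$ on the maximal domains.
\end{enumerate}
\end{definition}

These are the conclusions of \cite[Theorem~2.4]{BBan24}, with the traces for $D^\dagger$ carried from $F$ to $E$ by $\sigma_0^*$.

We identify $T^*\dM$ with the annihilator of $\vec T$ and put $a(\xi)=i\sigma_0^{-1}\sigma_D(\xi)$.
An operator of order one on $E|_{\dM}$ is \emph{adapted} if its principal symbol is $a$.
By ellipticity, $a(\xi)$ has no imaginary eigenvalue for $\xi\ne0$.
Let $E_+(\xi)$ be its spectral subspace for the right half-plane.
Then $E_-(\xi):=E_+(\xi)^\perp$ is the spectral subspace of $a(\xi)^*$ for the left half-plane.
Define positive endomorphisms $G_\pm(\xi)$ of $E_\pm(\xi)$ by
\[
\ip{G_+b,b}=\int_0^\infty|e^{-sa}b|^2\,ds,\qquad
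\ip{G_-c,c}=\int_0^\infty|(\sigma_0^*)^{-1}e^{sa^*}c|^2\,ds .
\]

\begin{theorem}\label{Thm:Main}
Under {\rm(M1)--(M5)} there is a canonical selfadjoint operator $\Ac$ on $\Lt(\dM;E)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{Main1} The trace theorem holds for $(D,\Ac)$. Moreover, $X=\cH(\Ac)$ and $Y=\hH(\Ac)$ with equal norms.
\item\label{Main2} We have $\Cc(\dM;E)\subset\dom(|\Ac|^{1/2})\subset\Hloc{1/2}(\dM;E)$. On $\Cc(\dM;E)$, the sesquilinear form of $\Ac$ is that of a classical elliptic pseudo-differential operator of order one, with principal symbol
\[
\tfrac12G_+(\xi)^{-1}\oplus\big(-\tfrac12G_-(\xi)^{-1}\big)\quad\text{on }E_+(\xi)\oplus E_-(\xi).
\]
\item\label{Main3} If $a$ is Hermitian and $\sigma_0$ is unitary, then $\Ac$ is adapted.
\end{enumerate}
\end{theorem}

Hypothesis (M5) cannot be weakened, since \ref{T1}--\ref{T3} imply that $\Cc(M;E)+\dom(D_{\min})$ is dense in $\dom(D_{\max})$, and likewise for $D^\dagger$.
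To obtain an adapted operator as in \ref{Main3}, unitarity can be relaxed to boundedness of $\sigma_0^{\pm1}$; see Remark~\ref{Rem:Unitary}.

In practice, (M5) is deduced from the following condition, see \cite[Theorem~3.1]{BBan24}.
\begin{enumerate}[label=(C)]
\item\label{C} There is a complete Riemannian metric on $M$ for which $|\sigma_D(\xi)|\lesssim|\xi|$.
\end{enumerate}

\begin{theorem}\label{Thm:Proper}
Assume {\rm(M1)--(M4)} and \ref{C}.
Then there is a properly supported classical pseudo-differential operator $A$, differing from $\Ac$ by an operator with smooth kernel, such that $A$ is essentially selfadjoint on $\Cc(\dM;E)$ and the trace theorem holds for $(D,A)$.
\end{theorem}

\subsection{Geometric setup without selfadjointness}

\begin{definition}
Let $A$ be a differential, or properly supported pseudo-differential, operator on $\Cc(\dM;E)$.
We call $A$ \emph{admissible} if the closures of $A$ and $A^\dagger$ are the Hilbert space adjoints of each other, and the closure of $A$ satisfies
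\begin{equation}\label{Eq:Resolvent}
is\notin\operatorname{spec}(A)\quad\text{and}\quad\norm{(A-is)^{-1}}\le C/|s|\qquad\text{for all real }s\text{ with }|s|\ge r,
\end{equation}
for some $C,r\ge1$.
\end{definition}

We use the same letter for $A$ and its closure.
Let $S=(A^2+r^2)^{1/2}$ and $\Dinf(A)=\bigcap_k\dom(A^k)$.
We define $\cH(A)$ as the completion of $\Dinf(A)$ in the norm
\begin{equation}\label{Eq:CheckGen}
\norm{f}_{\cH(A)}^2=\int_0^\infty\big(\norm{e^{-tS}f}^2+\norm{(S-A)e^{-tS}f}^2\big)\,dt,
\end{equation}
and put $\hH(A)=\cH(-A^*)$.
Appendix~\ref{App:Check} shows that these spaces are perfectly paired and independent of $r$, so Definition~\ref{Def:Trace} applies.
An essentially selfadjoint $A$ is admissible with $r=1$.
In that case \eqref{Eq:CheckGen} agrees with \eqref{Eq:CheckSA}, because $1+\ell(x)^2=2\ell(x)\sqrt{1+x^2}$.

\begin{theorem}\label{Thm:NonSA}
Assume {\rm(M1)--(M5)}, let $A$ be an admissible adapted differential operator, and put $\tilde A=-(\sigma_0^*)^{-1}A^\dagger\sigma_0^*$.
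Suppose that an open neighbourhood of $\dM$ is identified with $Z_T$ for some $T>0$, with measure $|dt|\otimes\mu_\tau$ and with Hermitian bundles pulled back from $\dM$.
Suppose that there
\[
D=\sigma_t(\partial_t+A+R_t)\quad\text{and}\quad D^\dagger=-\sigma_t^*(\partial_t+\tilde A+\tilde R_t),
\]
where $\sigma_t^{\pm1}$ are uniformly bounded and, uniformly in $t$ on compactly supported smooth sections,
\[
\norm{R_tf}\lesssim t\norm{Af}+\norm{f},\qquad\norm{\tilde R_tg}\lesssim t\norm{\tilde Ag}+\norm{g}.
\]
Then the trace theorem holds for $(D,A)$.
\end{theorem}

The case where $A$ and $\tilde A$ are essentially selfadjoint is \cite[Theorem~2.4]{BBan24}.
In bounded geometry, admissibility follows from uniform ellipticity; see Remark~\ref{Rem:BG}.

\subsection{Results for Dirac-type operators}

Let $M$ be a complete Riemannian manifold and let $D$ be of Dirac type, that is, elliptic with $\sigma_D(\xi)^*\sigma_D(\xi)=|\xi|^2$.
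Then \ref{C} holds.
The symbol $a$ is Hermitian if and only if $\vec T$ is normal to $\dM$, and $\sigma_0$ is unitary if $\vec T$ is the unit normal.
Theorems~\ref{Thm:Main} and~\ref{Thm:Proper} therefore give the following.

\begin{corollary}\label{Cor:Dirac}
Let $D$ be a Dirac-type operator on a complete Riemannian manifold with boundary, and let $\vec T$ be the unit normal.
Then the trace theorem holds for $D$ and some properly supported, essentially selfadjoint, adapted pseudo-differential operator. \qed
\end{corollary}

\begin{theorem}\label{Thm:Obstruction}
Let $D$ be a Dirac-type operator on a complete Riemannian manifold, and let $\vec T$ be normal, of arbitrary length.
If the trace theorem holds for $D$ and an admissible adapted differential operator $A$, then there is a constant $C_0$ with
\begin{equation}\label{Eq:C0}
\norm{u(0)}_X\le C_0\norm{u}_{\partial_t+A}\qquad\text{for all }u\in\Cc(Z_\infty;E).
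\end{equation}
For any such $C_0$, the principal curvatures of $\dM$ satisfy $|\kappa_j-\kappa_k|\le8C_0$ at every point.
\end{theorem}

Examples~\ref{Ex:Curved} and~\ref{Ex:Thin} show that Corollary~\ref{Cor:Dirac} fails for differential operators in every dimension $n\ge2$, however $\vec T$ is chosen.

In the minimal setup, let $D_{\mathrm{APS}}$ be the restriction of $D_{\max}$ to the sections with $\gamma u\in\chi^-(\Ac)\dom(|\Ac|^{1/2})$.
By \ref{T4}, its adjoint is given by the condition $\gamma^\dagger v\in\chi^+(\Ac)\dom(|\Ac|^{1/2})$.
Both domains lie in $\Hloc{1}$ by Theorem~\ref{Thm:Main}~\ref{Main2} and \ref{F2}.
So this boundary condition is always elliptically regular in the sense of \cite{BBan24}.

\begin{theorem}\label{Thm:Fredholm}
Let $M$ be a complete Riemannian spin manifold with its volume measure and unit normal $\vec T$.
Let $D$ be a twisted spinorial Dirac operator, or its chiral part, and let $\nabla^*\nabla+\mathscr R$ be the square of the full operator.
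Suppose that outside a compact set $K\subset M$ we have $\mathscr R\ge c>0$ and the mean curvature of $\dM$ is nonnegative.
Rescale the metric so that $c>1$.
Then $D_{\mathrm{APS}}$ is Fredholm, and it is invertible if $K=\emptyset$.
\end{theorem}

The corresponding result \cite[Corollary~9.5]{BBan24} also requires a positive focal radius, bounds on second fundamental forms and on the Ricci and twisting curvatures near $\dM$, and $K\cap\dM=\emptyset$.
It concerns the spectral condition of the intrinsic Dirac operator of $\dM$, which in general differs from ours.
We make no claim about that condition.

\section{The trace spaces and their duality}

Let $\mathscr N$ be the orthogonal complement of $\dom(D_{\min})$ in $\dom(D_{\max})$.
Explicitly,
\[
\mathscr N=\{u\in\dom(D_{\max}):Du\in\dom(D^\dagger_{\max}),\ D^\dagger Du=-u\}.
\]
Define $\mathscr N^\dagger$ in the same way for $D^\dagger$.
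Then $-D\colon\mathscr N\to\mathscr N^\dagger$ is unitary for the graph norms, with inverse $D^\dagger$.

\begin{lemma}\label{Lem:Duality}
The kernels of $\gamma$ and $\gamma^\dagger$ are the minimal domains, and $\Cc(\dM;E)$ is dense in $X$ and in $Y$.
The $\Lt$-product on $\Cc(\dM;E)$ extends to a pairing which makes $X$ and $Y$ isometrically dual to each other, and
\begin{equation}\label{Eq:Green}
\ip{\gamma u,\gamma^\dagger v}=\ip{u,D^\dagger v}-\ip{Du,v}
\end{equation}
on the maximal domains.
The unitary map $L\colon X\to Y$ with $\ip{f',Lf}=\ip{f',f}_X$ is given by
\[
L\gamma u=-\gamma^\dagger Du\quad(u\in\mathscr N),\qquad L^{-1}\gamma^\dagger v=\gamma D^\dagger v\quad(v\in\mathscr N^\dagger).
\]
\end{lemma}

\begin{proof}
Density follows from \ref{F1}.
Let $\omega(u,v)$ be the right side of \eqref{Eq:Green}.
By Green's formula and \ref{F1}, equation \eqref{Eq:Green} holds in the sense of distributions if $u$ or $v$ lies in $\Cc$.
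Hence $\gamma u=0$ if and only if $\omega(u,v)=0$ for all $v\in\Cc(M;F)$, or equivalently for all $v\in\dom(D^\dagger_{\max})$.
This says that $u\in\dom((D^\dagger_{\max})^*)=\dom(D_{\min})$.
The same argument applies to $\gamma^\dagger$.

Thus $\omega$ descends to a continuous pairing on $X\times Y$, and $\gamma\colon\mathscr N\to X$ and $\gamma^\dagger\colon\mathscr N^\dagger\to Y$ are unitary.
The stated formulas therefore define a unitary map $L$ and its inverse.
For $u\in\mathscr N$ we have $\omega(u',-Du)=\ip{u',u}+\ip{Du',Du}$.
This is the identity $\ip{f',Lf}=\ip{f',f}_X$, which gives the duality.
\end{proof}

With the open mapping theorem, we obtain a reformulation of Definition~\ref{Def:Trace}.

\begin{corollary}\label{Cor:Reform}
The trace theorem holds for $(D,A)$ if and only if \ref{T1} holds and $\norm{f}_X\simeq\norm{f}_{\cH(A)}$ and $\norm{f}_Y\simeq\norm{f}_{\hH(A)}$ for $f\in\Cc(\dM;E)$. \qed
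\end{corollary}

\begin{lemma}\label{Lem:Cutoff}
Functions in $\Cc(\dM)$ act boundedly on $X$ and $Y$.
The $\Sob{1/2}$-sections supported in a fixed compact set embed continuously in $X\cap Y$.
Under \ref{C}, there are $\chi_m\in\Cc(\dM;[0,1])$, $m\ge1$, whose supports exhaust $\dM$, such that $\chi_{m+1}=1$ near $\spt\chi_m$ and $\chi_m\to1$ strongly on $X$ and on $Y$.
\end{lemma}

\begin{proof}
The first claim follows from $D(\chi u)=\chi Du+\sigma_D(d\chi)u$, and the second by extension to compactly supported $\Sob{1}$-sections.
Under \ref{C}, choose such a nested exhausting sequence on $M$ with $|d\chi_m|\le1$.
By dominated convergence, $\chi_m\to1$ strongly on both maximal domains.
Now restrict to $\dM$.
\end{proof}

\section{The canonical boundary operator}

For $D=\partial_t+A$ on $Z_\infty$ with selfadjoint $A$, the element of $\mathscr N$ with trace $f$ is $e^{-t\sqrt{1+A^2}}f$.
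So $L=\ell(A)$ and $A=\frac12(L^{-1}-L)$.
We will use this formula to define $\Ac$ in general.
Neither $L$ nor $L^{-1}$ need be elliptic, but their symbols live on complementary subspaces.
Let $\Pi_\pm(\xi)$ be the orthogonal projector onto $E_\pm(\xi)$.

\begin{proposition}\label{Prop:PsiDO}
Let $U\subset\dM$ be open and precompact.
There is a classical pseudo-differential operator $P$ of order one, with compactly supported kernel and with principal symbol $G_-^{-1}\Pi_-$ over $U$, such that $L-P$ extends from $\Cc(U;E)$ to a continuous map $\mathscr E'(U;E)\to Y\cap\Ci(\dM;E)$.
The same holds for $L^{-1}$, with $G_+^{-1}\Pi_+$ and $X$ in place of $G_-^{-1}\Pi_-$ and $Y$.
\end{proposition}

\begin{proof}
Take a collar $[0,3\delta)\times U'$ over a precompact open set $U'\supset\overline U$.
Let $\psi\le1$ be a smooth function on $U'$ which is $1$ near $\overline U$, is $-1$ outside a compact set, and has $0$ as a regular value.
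Then $N=\{(t-\delta)^2\le\delta^2\psi(x)\}$ is a compact manifold with smooth boundary and a neighbourhood of $\overline U$ in $M$.
Choose $\chi\in\Cc(M)$ equal to $1$ near $\overline U$ and supported in $[0,\delta)\times\operatorname{int}\{\psi=1\}$.

The operator $\Delta=D^\dagger D+1$ is strongly elliptic, and its Dirichlet problem on $N$ is uniquely solvable.
Let $\mathscr P$ be its Poisson operator.
We use two standard facts, see \cite{BdM} and \cite[Chapters~10 and~11]{Grubb}.
First, $\mathscr P$ is pseudo-local: on $N\setminus\overline U$, the section $\mathscr Pf$ is smooth up to the boundary and depends continuously on $f\in\mathscr E'(U;E)$.
Secondly, $f\mapsto(D\mathscr Pf)|_{\partial N}$ is a classical pseudo-differential operator of order one, whose principal symbol is found by solving the model problem on the half-line.

For $f\in\Cc(U;E)$ put
\[
h=\Delta(\chi\mathscr Pf)=[\Delta,\chi]\mathscr Pf,\qquad w=(D^\dagger_{\max}D_{\min}+1)^{-1}h .
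\]
Then $\chi\mathscr Pf-w$ lies in $\mathscr N$ and has trace $f$.
Since $d\chi=0$ near $\spt f$,
\[
Lf=Pf+\gamma^\dagger Dw,\qquad\text{where }Pf=-\chi\sigma_0^*\big(D\mathscr P(\chi f)\big)|_{\partial N}.
\]
By pseudo-locality, $f\mapsto h$ is continuous from $\mathscr E'(U;E)$ to $\Cc(M;E)$.
The map $h\mapsto Dw$ is bounded from $\Lt$ to $\dom(D^\dagger_{\max})$, so $\gamma^\dagger Dw\in Y$ depends continuously on $f$.
By Gårding's inequality, $w\in\dom(D_{\min})$ lies in $\Hloc{1}$ and has zero trace.
Local regularity for the Dirichlet problem $\Delta w=h$ shows that $w$ is smooth up to $\dM$, continuously in $h$.
This proves the mapping property of $L-P$.

To compute the symbol, fix $\xi\neq0$ and let $d=\sigma_0(\partial_s+a)$ and $d^\dagger=(-\partial_s+a^*)\sigma_0^*$ on $[0,\infty)$.
The principal symbol of $P$ maps $b$ to $c=-\sigma_0^*(du)(0)$, where $u$ is the decaying solution of $d^\dagger du=0$ with $u(0)=b$.
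The equation gives $-\sigma_0^*du=e^{sa^*}c$, so $c\in E_-$.
For $c'\in E_-$,
\[
\ip{b,c'}=-\int_0^\infty\partial_s\ip{u,e^{sa^*}c'}\,ds=-\int_0^\infty\ip{\sigma_0^{-1}du,e^{sa^*}c'}\,ds=\ip{G_-c,c'}.
\]
Hence $c=G_-^{-1}\Pi_-b$.

For $L^{-1}$ we repeat the argument with $DD^\dagger+1$.
The principal symbol maps $c$ to $b=(d^\dagger v)(0)$, where $v$ decays, $dd^\dagger v=0$ and $\sigma_0^*v(0)=c$.
Then $d^\dagger v=e^{-sa}b$, so $b\in E_+$.
For $b'\in E_+$,
\[
\ip{c,b'}=-\int_0^\infty\partial_s\ip{\sigma_0^*v,e^{-sa}b'}\,ds=\int_0^\infty\ip{d^\dagger v,e^{-sa}b'}\,ds=\ip{G_+b,b'}.
\]
Hence $b=G_+^{-1}\Pi_+c$.
\end{proof}

It follows that $\Ac_0=\frac12(L^{-1}-L)\colon\Cc(\dM;E)\to\Ci(\dM;E)$ is a classical elliptic pseudo-differential operator with the symbol stated in Theorem~\ref{Thm:Main}.

\begin{lemma}\label{Lem:Intersection}
We have $X\cap Y\subset\Hloc{1/2}(\dM;E)$.
Under \ref{C}, $\Cc(\dM;E)$ is dense in $X\cap Y$.
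\end{lemma}

\begin{proof}
Let $f\in X\cap Y$ and $\varphi\in\Cc(\dM)$.
If $f_k\in\Cc(\dM;E)$ and $f_k\to f$ in $X$, then $\varphi f_k\to\varphi f$ in $X$ and in $\mathscr E'$.
So $L(\varphi f)$ is obtained by applying the pseudo-differential operator $L$ to the distribution $\varphi f$.
The same is true for $L^{-1}$.
Therefore $\Ac_0(\varphi f)\in X+Y\subset\Hloc{-1/2}$, and ellipticity gives $\varphi f\in\Sob{1/2}$.

Under \ref{C}, $\chi_mf\to f$ in $X\cap Y$.
Each $\chi_mf$ is an $\Sob{1/2}$-limit of smooth sections supported in a fixed compact set, and Lemma~\ref{Lem:Cutoff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The space $X\cap\Lt$ is complete, since $X$ and $\Lt$ both embed continuously in the distributions.
On the closure of $\Cc(\dM;E)$ in this space, $\norm{\cdot}_X^2$ is a closed, densely defined form.
Let $\Lambda\ge0$ be the associated selfadjoint operator.
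Then $\norm{\Lambda^{1/2}f}=\norm{f}_X$, so $\Lambda$ is injective.

A section $g\in\Lt$ lies in $\dom(\Lambda^{-1/2})$ if and only if $|\ip{f,g}|\le C\norm{\Lambda^{1/2}f}$ for some $C$ and all $f$ in the core $\Cc(\dM;E)$.
The least such $C$ is $\norm{\Lambda^{-1/2}g}$.
By Lemma~\ref{Lem:Duality}, this means
\[
\dom(\Lambda^{-1/2})=Y\cap\Lt\quad\text{and}\quad\norm{\Lambda^{-1/2}g}=\norm{g}_Y .
\]
Define, by functional calculus,
\[
\Ac=\tfrac12(\Lambda^{-1}-\Lambda).
\]
The function $\lambda\mapsto\frac12(\lambda^{-1}-\lambda)$ is inverse to $\ell$.
Thus $\ell(\Ac)=\Lambda$ and $\sqrt{1+\Ac^2}=\frac12(\Lambda^{-1}+\Lambda)$, and so
\begin{equation}\label{Eq:FormDomain}
\Cc(\dM;E)\subset\dom(|\Ac|^{1/2})=\dom(\Lambda^{1/2})\cap\dom(\Lambda^{-1/2})\subset X\cap Y .
\end{equation}
On $\dom(|\Ac|^{1/2})$ the norms \eqref{Eq:CheckSA} are those of $X$ and $Y$.
Since $\Cc(\dM;E)$ is dense in $X$ and in $Y$, the completions are $X$ and $Y$.
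Corollary~\ref{Cor:Reform} gives \ref{Main1}.

For $f,g\in\Cc(\dM;E)$, the form of $\Ac$ equals $\frac12(\ip{f,g}_Y-\ip{f,g}_X)=\ip{\Ac_0f,g}$.
With \eqref{Eq:FormDomain} and Lemma~\ref{Lem:Intersection}, this proves \ref{Main2}.
In the situation of \ref{Main3}, $G_\pm=\pm(2a)^{-1}$ on $E_\pm$, so the principal symbol is $a$.
\end{proof}

\begin{remark}\label{Rem:Unitary}
Suppose that $a$ is Hermitian and $\sigma_0^{\pm1}$ are bounded, as in the geometric setup of \cite{BBan24}.
The metric $|\sigma_0^{-1}\cdot|^2$ on $F|_{\dM}$ extends, by a partition of unity, to a metric $\ip{\Theta\,\cdot,\cdot}$ on $F$ with $\Theta^{\pm1}$ bounded.
For the new metric, $\sigma_0$ is unitary, and $D^\dagger$ and $\gamma^\dagger$ become $D^\dagger\Theta$ and $\gamma^\dagger\Theta$.
Hence (M5) and \ref{C} are unaffected, and the norms of $X$ and $Y$ change to equivalent ones.
Applying Theorem~\ref{Thm:Main} or~\ref{Thm:Proper} to the new metric yields an adapted operator for which the original trace theorem holds.
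\end{remark}

\section{The model operator}

We now compare $D$ with the model operator $\partial_t+A$ for a given $A$.
By duality, upper bounds on the two trace norms suffice.

\begin{proposition}\label{Prop:Criterion}
Let $A$ be admissible and $0<T<\infty$.
The trace theorem holds for $(D,A)$ if and only if, for all $u\in\Cc(Z_T;E)$,
\begin{equation}\label{Eq:Criterion}
\norm{u(0)}_X\lesssim\norm{u}_{\partial_t+A}+\norm{tAu}\quad\text{and}\quad
\norm{u(0)}_Y\lesssim\norm{u}_{\partial_t-A^\dagger}+\norm{tA^\dagger u}.
\end{equation}
In that case \eqref{Eq:C0} holds for some $C_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:AbstractDual}, $\norm{u(0)}_{\cH(A)}\lesssim\norm{u}_{\partial_t+A}$ for $u\in\Cc(Z_\infty;E)$, and similarly for $-A^*$.
So the trace theorem implies \eqref{Eq:C0} and \eqref{Eq:Criterion}.

Conversely, assume \eqref{Eq:Criterion}.
Fix $\eta\in\Cc([0,T))$ with $\eta(0)=1$.
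For $f\in\Dinf(A)$ let $u(t)=\eta(t)e^{-tS}f$.
Then $\norm{u}_{\partial_t+A}\lesssim\norm{f}_{\cH(A)}$ by \eqref{Eq:CheckGen}.
By \eqref{Eq:Analytic}, $\norm{tAe^{-tS}f}\lesssim\norm{e^{-tS/2}f}$, so also $\norm{tAu}\lesssim\norm{f}_{\cH(A)}$.

Since $\Cc(\dM;E)$ is a core for $A$, there are $u_k\in\Cc(Z_T;E)$ converging to $u$ in $\mathrm{C}^1([0,T];\dom(A))$.
The sections $f_k=u_k(0)$ converge to $f$ in $\Lt$, and by \eqref{Eq:Criterion} they form a Cauchy sequence in $X$.
Hence $f\in X$, $f_k\to f$ in $X$, and $\norm{f}_X\lesssim\norm{f}_{\cH(A)}$.
In the same way, each $g\in\Dinf(A^*)$ is a limit in $Y\cap\Lt$ of sections $g_k\in\Cc(\dM;E)$, and $\norm{g}_Y\lesssim\norm{g}_{\hH(A)}$.

By Lemma~\ref{Lem:Duality},
\[
|\ip{f,g}|=\lim_k|\ip{f_k,g_k}|\le\norm{f}_X\norm{g}_Y\lesssim\norm{f}_X\norm{g}_{\hH(A)}.
\]
Lemma~\ref{Lem:AbstractDual} now gives $\norm{f}_{\cH(A)}\lesssim\norm{f}_X$.
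So the two norms are equivalent on $\Dinf(A)$.
This space contains $\Cc(\dM;E)$, which is dense in $X$, and therefore $\cH(A)=X$.
Symmetrically, $\hH(A)=Y$, and Corollary~\ref{Cor:Reform} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:NonSA}]
We may take $T$ finite.
Extend $u\in\Cc(Z_T;E)$ by zero to $M$.
Then
\[
\norm{u(0)}_X\le\norm{u}_D\lesssim\norm{u}_{\partial_t+A}+\norm{tAu}.
\]
The section $v=(\sigma_0^*)^{-1}u$ satisfies $\gamma^\dagger v=u(0)$ and $\tilde Av=-(\sigma_0^*)^{-1}A^\dagger u$.
Therefore
\[
\norm{u(0)}_Y\le\norm{v}_{D^\dagger}\lesssim\norm{u}_{\partial_t-A^\dagger}+\norm{tA^\dagger u}.
\]
Proposition~\ref{Prop:Criterion} finishes the proof.
\end{proof}

\begin{remark}\label{Rem:BG}
Let $\dM$ and $E|_{\dM}$ have bounded geometry, with volume measure $\mu_\tau$.
Let $A$ be an adapted differential operator with $\Ci$-bounded coefficients, and suppose that $D$ is uniformly elliptic along $\dM$ in the sense that $|(a(\xi)-is)b|\gtrsim(|\xi|+|s|)|b|$.
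Freezing coefficients on a uniform cover by small balls gives
\[
\norm{f}_{\Sob{1}}+|s|\norm{f}\lesssim\norm{(A-is)f}+\norm{f},
\]
and likewise for $A^\dagger$.
Cutoffs and interior regularity show that the minimal and maximal extensions of $A$ agree.
For large $|s|$, both $A-is$ and its adjoint are thus bounded below by a multiple of $|s|$.
So $A$ is admissible, with no symmetry assumption on its symbol.
\end{remark}

\section{Proper support and essential selfadjointness}

Assume \ref{C}.
Let $\Hil^+=\dom(|\Ac|^{1/2})$ and let $\Hil^-$ be its dual, so that $\Ac\colon\Hil^+\to\Hil^-$ is bounded.
By \eqref{Eq:FormDomain} and Lemma~\ref{Lem:Intersection}, $\Hil^+=X\cap Y$, and $\Cc(\dM;E)$ is dense in it.
With Lemma~\ref{Lem:Cutoff}, this gives continuous inclusions $X,Y\subset\Hil^-\subset\Hloc{-1/2}$.
We have $\chi_m\to1$ strongly on $\Hil^+$.
By duality the $\chi_m$ are uniformly bounded on $\Hil^-$, so they converge strongly there as well.

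We will perturb $\Ac$ within the Banach space $\mathfrak B$ of maps $B=B_++B_-\colon\Hil^+\to\Hil^-$, where $B_\pm$ is a Hilbert-Schmidt operator on $\Hil^\pm$.
The norm $\norm{B}_{\mathfrak B}$ is the infimum of the sums of the two Hilbert-Schmidt norms.
Let $\varepsilon>0$ be as in Lemma~\ref{Lem:Similar}.

\begin{lemma}\label{Lem:Proper}
There is a symmetric $B_0\in\mathfrak B$ with smooth kernel and $\norm{B_0}_{\mathfrak B}\le\varepsilon/2$ such that $A_0=\Ac+B_0$ is properly supported.
\end{lemma}

\begin{proof}
Put $\chi_0=0$ and $\varphi_j=\chi_j-\chi_{j-1}$.
This is a locally finite partition of unity.
The supports of $1-\chi_{j+1}$ and $\varphi_j$ are disjoint, so Proposition~\ref{Prop:PsiDO} gives
\[
\norm{(1-\chi_{j+1})\Ac\varphi_jf}_{\Hil^-}\le C_{j,s}\norm{\varphi_jf}_{\Sob{-s}}
\]
for all $s$ and all $f\in\Cc(\dM;E)$.
For large $s$, multiplication by $\varphi_j$ is a Hilbert-Schmidt map $\Hil^-\to\Sob{-s}$.
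Hence $(1-\chi_{j+1})\Ac\varphi_j$ is a Hilbert-Schmidt operator on $\Hil^-$.
Multiplying it on the left by $1-\chi_m$, we see that $(1-\chi_m)\Ac\varphi_j\to0$ in Hilbert-Schmidt norm as $m\to\infty$.

Choose $m_j>j$ so that the Hilbert-Schmidt norms of the terms of $J=\sum_j(1-\chi_{m_j})\Ac\varphi_j$ sum to at most $\varepsilon/4$.
Then $J^*$ is a Hilbert-Schmidt operator on $\Hil^+$, and $B_0=-J-J^*$ has smooth kernel.
The operator
\[
\Ac+B_0=\sum_{k\le m_j,\ j\le m_k}\varphi_k\Ac\varphi_j
\]
is properly supported.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Proper}]
Choose a sequence $(g_k,z_k)$ in $\Cc(\dM;E)\times\{\pm i\}$ which is dense in $\Lt\times\{\pm i\}$.
For $k\ge1$ we construct $f_k\in\Cc(\dM;E)$ and symmetric operators $B_k$ with smooth compactly supported kernels, such that $A_k=A_{k-1}+B_k$ and
\begin{equation}\label{Eq:Induction}
\norm{B_k}_{\mathfrak B}\le2^{-k-1}\varepsilon,\qquad\norm{(A_k-z_k)f_k-g_k}\le1/k.
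\end{equation}
In addition, the kernel of $B_k$ will vanish whenever one variable lies in $\Omega_k=\spt\chi_k\cup\bigcup_{j<k}\spt f_j$.

Suppose that $A_{k-1}$ is given.
By Lemma~\ref{Lem:Similar} there is $h\in\Hil^+$ with $(A_{k-1}-z_k)h=g_k$.
It is smooth by ellipticity.
If $h$ has compact support, take $f_k=h$ and $B_k=0$.
Otherwise, fix $\psi\in\Cc(\dM\setminus\Omega_k;E)$ with $\ip{h,\psi}=1$, and put
\[
f_k=\chi_mh,\qquad e=A_{k-1}(h-f_k)=g_k+z_kh-A_{k-1}f_k\in\Lt\cap\Ci .
\]
As $m\to\infty$, we have $f_k\to h$ in $\Hil^+$ and $e\to0$ in $\Hil^-$.
For large $m$, $\ip{f_k,\psi}=1$, and $e$ vanishes on $\Omega_k$ because $A_{k-1}$ is properly supported.
Let $e'=\chi_{m'}e$, with $m'$ so large that $\norm{e-e'}\le1/m$, and set
\[
B_k=\ip{\cdot,\psi}e'+\ip{\cdot,e'}\psi .
\]
Then $\norm{B_k}_{\mathfrak B}\le2\norm{\psi}_{\Hil^+}\norm{e'}_{\Hil^-}$ and
\[
(A_k-z_k)f_k-g_k=z_k(h-f_k)+(e'-e)+\ip{f_k,e'}\psi .
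\]
Each term on the right tends to $0$ in $\Lt$, so \eqref{Eq:Induction} holds for large $m$.

Let $A=\Ac+\sum_{k\ge0}B_k$.
The $\Omega_k$ exhaust $\dM$, so $A$ is properly supported and $A-\Ac$ has smooth kernel.
Since $Af_k=A_kf_k$, both $A+i$ and $A-i$ have dense range on $\Cc(\dM;E)$.
Thus $A$ is essentially selfadjoint.

As $\norm{A-\Ac}_{\mathfrak B}\le\varepsilon$, Lemma~\ref{Lem:Similar} provides $W$ and $R$ with $AW=W(\Ac+R)$.
Let $u\in\Cc(Z_\infty;E)$ and $w=W^{-1}u$.
Then $\Ac w=W^{-1}Au-Rw$, so $w$ is smooth with values in $\dom(\Ac)$, and $\norm{w}_{\partial_t\pm\Ac}\lesssim\norm{u}_{\partial_t\pm A}$.
By Theorem~\ref{Thm:Main} and \eqref{Eq:ModelGreen},
\[
\norm{u(0)}_X\lesssim\norm{w(0)}_{\cH(\Ac)}\le\norm{w}_{\partial_t+\Ac}\lesssim\norm{u}_{\partial_t+A}.
\]
Likewise $\norm{u(0)}_Y\lesssim\norm{u}_{\partial_t-A}$.
Proposition~\ref{Prop:Criterion} gives the trace theorem for $(D,A)$.
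\end{proof}

\section{Dirac-type operators}

\subsection{The obstruction to differential boundary operators}

We test Green's formula on oscillating approximate solutions of the model operator and of $D^\dagger$.
The second fundamental form contributes a cubic function of the frequency direction, whereas the choice of $A$ contributes only a linear one.

\begin{proof}[Proof of Theorem~\ref{Thm:Obstruction}]
The constant $C_0$ exists by Proposition~\ref{Prop:Criterion}.
Fix $p\in\dM$.
We may assume $n\ge3$.

\emph{Step 1: normal forms.}
Near $p$, use coordinates $(t,x)$ in which the metric is $dt^2+g_t$, and a unitary trivialisation of $E$.
Write $D=\sigma(\partial_t+A_t)$, where $\sigma=\sigma_D(dt)$ is unitary and $A_t$ is tangential.
The principal symbol $c_t(\xi)$ of $A_t$ is Hermitian and linear in $\xi$, with $c_t(\xi)^2=|\xi|_{g_t}^2$.
Write $c=c_0$, and let a dot denote $\partial_t$ at $t=0$.
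Differentiation gives
\begin{equation}\label{Eq:Clifford}
c(\xi)\dot c(\xi)+\dot c(\xi)c(\xi)=2\,\II(\xi,\xi),
\end{equation}
where $\II=-\frac12\dot g$ is the second fundamental form.
Let $P_\pm(\xi)$ be the eigenprojectors of $c(\xi)$ for $\pm|\xi|$.
We also have $D^\dagger=-(\partial_t+A_t')\sigma^*$, where $A_t'$ is tangential with principal symbol $-c_t$.

Write $\tau=\phi\,dt$ with $\phi>0$ on $\dM$, and put $\nu=\phi\mu_\tau$.
Then $\mu=|dt|\otimes\nu$ at $t=0$.
We identify the point $(\phi(x)t,x)$ of the model cylinder with $(t,x)$.
The model measure becomes $|dt|\otimes\nu$, and for small $t$ the model operator becomes
\[
\phi^{-1}(1-tQ)(\partial_t+B_t),\qquad Q=\sigma_A(d\phi),\quad B_t=(1-tQ)^{-1}\phi A .
\]
The principal symbol $b_t$ of $B_t$ satisfies $b_0=c$ and $\dot b=Qc$.
In particular, $V=A_0-B_0-\frac12Q$ is an endomorphism field.

\emph{Step 2: approximate solutions.}
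Fix a covector $\xi\ne0$ with constant components.
Let $\beta$ be a smooth section supported near $p$ with $P_+(\xi)\beta=\beta$, and put $u_0(s,x)=e^{-s|\xi|}\beta(x)$.
The equation
\[
(\partial_s+c(\xi))u_1=-(s\dot b(\xi)+B_0)u_0
\]
has a solution $u_1=e^{-s|\xi|}q$, where $q$ is a polynomial in $s$ with smooth coefficients supported in $\spt\beta$.
Indeed, the right side has this form, and both $\partial_s$ and $\partial_s-2|\xi|$ are surjective on polynomials.
With a cutoff $\eta$ equal to $1$ near $0$ and of small support, set
\[
u_\lambda(t,x)=\eta(t)e^{i\lambda x\cdot\xi}(u_0+\lambda^{-1}u_1)(\lambda t,x).
\]
The terms of order $\lambda$ and $1$ in $(\partial_t+B_t)u_\lambda$ cancel.
As $\lambda\to\infty$, we get
\[
\norm{(\partial_t+B_t)u_\lambda}=O(\lambda^{-3/2}),\qquad\lambda\norm{u_\lambda}^2\to\int\frac{|\beta|^2}{2|\xi|}\,d\nu .
\]
The same construction for $\partial_t+A_t'$, starting from $\beta'=P_-(\xi)\beta'$, gives sections $w_\lambda$.
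Put $v_\lambda=\sigma w_\lambda$, so that $\norm{D^\dagger v_\lambda}=O(\lambda^{-3/2})$.

By Lemma~\ref{Lem:Duality},
\[
|\ip{Du_\lambda,v_\lambda}-\ip{u_\lambda,D^\dagger v_\lambda}|\le\norm{u_\lambda(0)}_X\norm{v_\lambda}_{D^\dagger}.
\]
The left side equals $|\ip{(A_t-B_t)u_\lambda,w_\lambda}|+O(\lambda^{-2})$.
With $s=\lambda t$, and up to an error $O(\lambda^{-3/2})$ in $\Lt$,
\[
(A_t-B_t)u_\lambda=\eta\,e^{i\lambda x\cdot\xi}e^{-s|\xi|}\big(A_0-B_0+s\dot c(\xi)-s|\xi|Q\big)\beta .
\]
We estimate $\norm{u_\lambda(0)}_X$ by \eqref{Eq:C0}, multiply by $\lambda$, and let $\lambda\to\infty$.
Carrying out the integration in $s$ gives
\[
\bigg|\int\Big\langle\Big(V+\frac{\dot c(\xi)}{2|\xi|}\Big)\beta,\beta'\Big\rangle\frac{d\nu}{2|\xi|}\bigg|
\le C_0\bigg(\int\frac{|\beta|^2}{2|\xi|}\,d\nu\bigg)^{1/2}\bigg(\int\frac{|\beta'|^2}{2|\xi|}\,d\nu\bigg)^{1/2}.
\]
Concentrating $\beta$ and $\beta'$ at $p$, we find that
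\[
N(\xi)=P_-(\xi)\big(V+\tfrac12\dot c(\xi)\big)P_+(\xi)
\]
has operator norm at most $C_0$ for every unit covector $\xi$ at $p$.

\emph{Step 3: eliminating $V$.}
Since $P_\pm(-\xi)=P_\mp(\xi)$, the endomorphisms $N(\xi)$ and $N(-\xi)$ occupy opposite off-diagonal blocks.
So their difference has norm at most $C_0$.
By \eqref{Eq:Clifford}, the off-diagonal part of $\dot c(\xi)$ is $\dot c(\xi)-\II(\xi,\xi)c(\xi)$.
Therefore
\begin{equation}\label{Eq:Cubic}
2\big(N(\xi)-N(-\xi)\big)=[V,c(\xi)]+\dot c(\xi)-\II(\xi,\xi)c(\xi).
\end{equation}
Let $e_j,e_k$ be orthonormal principal directions and $\xi_\theta=\cos\theta\,e_j+\sin\theta\,e_k$.
Evaluate \eqref{Eq:Cubic} at $\xi_\theta$, multiply on the right by the unitary $c(\xi_{3\theta})$, and average over $\theta\in[0,2\pi]$.
The first two terms are linear in $\xi_\theta$ and average to zero.
For the last we use
\[
\II(\xi_\theta,\xi_\theta)=\tfrac{\kappa_j+\kappa_k}2+\tfrac{\kappa_j-\kappa_k}2\cos2\theta,\qquad
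c(\xi_\theta)c(\xi_{3\theta})=\cos2\theta+\sin2\theta\,c(e_j)c(e_k).
\]
The average is $-\frac14(\kappa_j-\kappa_k)$, and its norm is at most $2C_0$.
\end{proof}

In the following examples, $D$ is a Dirac-type operator with constant coefficients on $\R^n$, and $\mu$ is Lebesgue measure.

\begin{example}\label{Ex:Curved}
Let $n\ge3$, and let $h\colon\R\to\R$ be smooth and convex, with $|h'|\le1$ and $h''$ unbounded.
The manifold $M=\{x_n\le h(x_1)\}$ is complete and flat.
Its boundary is connected and intrinsically flat, and its normal exponential map is a diffeomorphism $Z_\infty\to M$.
Up to sign, the principal curvatures are $0$ and $h''(1+h'^2)^{-3/2}$.
By Theorem~\ref{Thm:Obstruction}, the trace theorem fails for every normal $\vec T$ and every admissible adapted differential operator.
This excludes all essentially selfadjoint adapted differential operators, since they exist only for normal $\vec T$.
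\end{example}

\begin{example}\label{Ex:Thin}
Let $n\ge2$ and $M=\{(x,y)\in\R^{n-1}\times\R:0\le y\le(1+|x|^2)^{-1}\}$.
Here the second fundamental form is bounded.
Let $\vec T$ be arbitrary, and let $A$ be any admissible differential operator.
Then $A$ commutes with the indicator function $\Pi$ of the boundary component $\{y=0\}$, so $\Pi$ is a contraction on $\cH(A)$.
The trace theorem would thus give
\[
|\ip{\Pi\gamma u,\gamma^\dagger v}|\lesssim\norm{u}_D\norm{v}_{D^\dagger}.
\]
Take $u(x,y)=f(x-x_0)$ with $0\neq f\in\Cc$, and $v=\sigma_D(dy)u$.
The left side equals $\norm{f}_{\Lt(\R^{n-1})}^2$, while the right side tends to $0$ as $|x_0|\to\infty$.
So the trace theorem fails.
Any boundary operator describing $X$ has to couple the two components.
\end{example}

\subsection{Coercivity and Fredholmness}

Here we use that the identifications in Theorem~\ref{Thm:Main} are isometric.

\begin{proof}[Proof of Theorem~\ref{Thm:Fredholm}]
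Let $H$ be the mean curvature, taken as the trace of $\II$, and let $D^{\dM}=-\sum_j\vec T\cdot e_j\cdot\nabla_{e_j}+\frac12H$ for an orthonormal frame $e_j$ of $\dM$.
This operator anticommutes with Clifford multiplication by $\vec T$.
For compactly supported smooth twisted spinors, the Weitzenböck formula gives
\[
\norm{Du}^2=\norm{\nabla u}^2+\ip{\mathscr Ru,u}+\ip{(\tfrac12H-D^{\dM})u,u}_{\Lt(\dM)},
\]
see \cite[Section~9.1]{BBan24}.
Apply this to $u$ and $v$ with $\gamma u=\gamma^\dagger v=f$.
Then $v|_{\dM}=\vec T\cdot f$, so the two terms involving $D^{\dM}$ cancel in the sum.
We obtain
\begin{equation}\label{Eq:Double}
c(\norm{u}^2+\norm{v}^2)\le\norm{Du}^2+\norm{D^\dagger v}^2+C\rho(u,v)^2,
\end{equation}
where $\rho(u,v)$ is the norm of $(u,v,f)$ in $\Lt(K)\oplus\Lt(K)\oplus\Lt(K\cap\dM)$.

This inequality extends to all pairs in the maximal domains with $\gamma u=\gamma^\dagger v=f$.
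Indeed, Lemma~\ref{Lem:Intersection} gives $f_k\in\Cc(\dM;E)$ with $f_k\to f$ in $X\cap Y=\dom(|\Ac|^{1/2})$, hence also in $\Lt$.
If $u_k\in\Cc(M;E)$ extends $f_k$, the distance from $u-u_k$ to $\dom(D_{\min})$ is $\norm{f-f_k}_X$.
After adding sections with compact support in the interior, we therefore have $u_k\to u$ in the graph norm.
The same applies to $v$.

Now let $u\in\dom(D_{\mathrm{APS}})$ and $f=\gamma u$.
Let $v\in\mathscr N^\dagger$ satisfy $\gamma^\dagger v=f$.
Since $\ell\ge1$ on $(-\infty,0]$,
\[
\norm{v}_{D^\dagger}=\norm{\ell(\Ac)^{-1/2}f}\le\norm{\ell(\Ac)^{1/2}f}\le\norm{u}_D .
\]
Inserting this into \eqref{Eq:Double} gives
\[
(c-1)\norm{u}^2\le2\norm{Du}^2+C\rho(u,v)^2 .
\]
By \ref{F2} and the closed graph theorem, $u\mapsto(u,v,f)$ maps $\dom(D_{\mathrm{APS}})$ continuously to $\Hloc{1}\times\Hloc{1}\times\Hloc{1/2}$.
By Rellich's theorem, $\rho(u,v)$ is thus the norm of the image of $u$ under a compact operator.
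Hence $D_{\mathrm{APS}}$ has finite-dimensional kernel and closed range.
If $K=\emptyset$, it is injective.

For the adjoint, exchange the roles of $u$ and $v$ and use that $\ell\le1$ on $[0,\infty)$.
\end{proof}

\appendix

\section{Auxiliary functional analytic results}

\subsection{Trace spaces for nonselfadjoint operators}\label{App:Check}

Let $A$ be a closed, densely defined operator on a Hilbert space $\Hil$ which satisfies \eqref{Eq:Resolvent}.
Then so does $-A^*$.
Factorising $A^2+s^2$ gives $\norm{(A^2+r^2+\lambda)^{-1}}\le C^2/(r^2+\lambda)$ for $\lambda\ge0$.
Thus $A^2+r^2$ is invertible and sectorial.

By the theory of fractional powers \cite[Chapter~3]{Haase}, its square root $S$ is invertible and sectorial of angle less than $\pi/2$, and $S^*=((A^*)^2+r^2)^{1/2}$.
In particular, $\norm{S^ke^{-tS}}\le C_kt^{-k}e^{-\delta t}$ for some $\delta>0$.
The operators $A$, $S$ and $e^{-tS}$ preserve $\Dinf(A)=\Dinf(S)$ and commute there, so that $(S+A)(S-A)=r^2$.

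From $2A(A^2+s^2)^{-1}=(A-is)^{-1}+(A+is)^{-1}$ we get $\norm{Af}\le Cs^{-1}\norm{(A^2+s^2)f}$ for $s\ge r$.
Taking $s^2=r^2+t^{-2}$ yields $\norm{Ae^{-tS}}\le Ct\norm{(S^2+t^{-2})e^{-tS}}$.
Hence
\begin{equation}\label{Eq:Analytic}
\norm{e^{-tS}}+\norm{Se^{-tS}}+\norm{Ae^{-tS}}\lesssim1/t\qquad(t>0).
\end{equation}

\begin{lemma}\label{Lem:AbstractDual}
Let $g\in\Dinf(A^*)$, and let $u\in\mathrm{C}^1([0,\infty);\dom(A))$ be bounded in $\Hil$.
Then
\begin{equation}\label{Eq:ModelGreen}
|\ip{u(0),g}|\le\norm{u}_{\partial_t+A}\norm{g}_{\hH(A)}.
\end{equation}
Moreover, for $f\in\Dinf(A)$,
\[
\norm{f}_{\cH(A)}\simeq\sup\{|\ip{f,g}|:g\in\Dinf(A^*),\ \norm{g}_{\hH(A)}\le1\}.
\]
\end{lemma}

\begin{proof}
Let $v=e^{-tS^*}g$, so that $\norm{v}_{\partial_t-A^*}=\norm{g}_{\hH(A)}$.
Then \eqref{Eq:ModelGreen} follows from
\[
-\ip{u(0),g}=\int_0^\infty\big(\ip{(\partial_t+A)u,v}+\ip{u,(\partial_t-A^*)v}\big)\,dt .
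\]
The choice $u=e^{-tS}f$ bounds the supremum by $\norm{f}_{\cH(A)}$.

For the reverse bound, let $h_1,h_2\colon(0,\infty)\to\Hil$ be continuous with compact support.
Put
\[
g_j=\int_0^\infty e^{-sS^*}h_j(s)\,ds\in\Dinf(A^*),\qquad g=g_1+(S^*-A^*)g_2 .
\]
For $P\in\{1,S^*,A^*\}$, estimate \eqref{Eq:Analytic} gives
\[
\norm{Pe^{-tS^*}g_j}\lesssim\int_0^\infty\frac{\norm{h_j(s)}}{t+s}\,ds .
\]
By Hilbert's integral inequality, the $\Lt(dt)$-norm of the right side is at most $\pi\norm{h_j}$.
Since $(S^*+A^*)g=(S^*+A^*)g_1+r^2g_2$, we conclude that $\norm{g}_{\hH(A)}\lesssim\norm{h_1}+\norm{h_2}$.
On the other hand,
\[
\ip{f,g}=\int_0^\infty\big(\ip{e^{-sS}f,h_1(s)}+\ip{(S-A)e^{-sS}f,h_2(s)}\big)\,ds .
\]
The supremum of its modulus over $\norm{h_1}^2+\norm{h_2}^2\le1$ is $\norm{f}_{\cH(A)}$.
\end{proof}

Applied to $A$ and to $-A^*$, the lemma shows that the pairing of $\cH(A)$ and $\hH(A)$ is perfect.
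Applied to $u=e^{-tS'}f$, with $S'$ formed from another value of $r$, it shows that different values of $r$ give equivalent norms.

\subsection{Similarity of small perturbations}

Let $\Ac$ be selfadjoint on a separable Hilbert space $\Hil$, and define $\Hil^\pm$ and $\mathfrak B$ as in Section~6.
The next proof uses Friedrichs' method of similar operators \cite{Friedrichs}.

\begin{lemma}\label{Lem:Similar}
There is $\varepsilon>0$ such that the following holds whenever $\norm{B}_{\mathfrak B}\le\varepsilon$.
The maps $\Ac+B\pm i\colon\Hil^+\to\Hil^-$ are invertible.
Moreover,
\[
(\Ac+B)W=W(\Ac+R)\quad\text{on }\Hil^+,
\]
where $R$ is bounded on $\Hil$, and $W$ is an automorphism of $\Hil^-$ which restricts to automorphisms of $\Hil^+$, $\Hil$, $\cH(\Ac)$ and $\hH(\Ac)$.
\end{lemma}

\begin{proof}
The first claim follows from a Neumann series.

Let $\Ac'=\lfloor\Ac\rfloor$ be the integer part of $\Ac$.
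It differs from $\Ac$ by a bounded operator and has an orthonormal eigenbasis, with eigenvalues $x_j$.
Put $s_j=1+|x_j|$, and equip $\Hil^\pm$ with the equivalent norms $(\sum_js_j^{\pm1}|f_j|^2)^{1/2}$.
The matrix of any $B\in\mathfrak B$ then satisfies
\[
\sum_{j,k}\theta_{jk}|B_{jk}|^2\le\norm{B}_{\mathfrak B}^2,\qquad\theta_{jk}=\min\{s_j/s_k,\,s_k/s_j\}.
\]
Define $(\Gamma B)_{jk}=B_{jk}/(x_j-x_k)$ if $\theta_{jk}<\frac12$, and $(\Gamma B)_{jk}=0$ otherwise.
In the first case $|x_j-x_k|\ge\frac12\max\{s_j,s_k\}$, so $s_js_k|(\Gamma B)_{jk}|^2\le4\theta_{jk}|B_{jk}|^2$.
Thus $\Gamma$ maps $\mathfrak B$, with norm at most $2$, to the space $\mathfrak S$ of Hilbert-Schmidt operators $\Hil^-\to\Hil^+$.
The matrix of $B-[\Ac',\Gamma B]$ consists of the entries of $B$ with $\theta_{jk}\ge\frac12$, so it is a Hilbert-Schmidt operator on $\Hil$.

For $\Xi\in\mathfrak S$ we have $\norm{B\Xi}_{\mathfrak B}\le\norm{B}_{\mathfrak B}\norm{\Xi}_{\mathfrak S}$.
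If $\norm{B}_{\mathfrak B}\le\frac14$, the contraction principle gives a solution of
\[
\Xi=-\Gamma(B+B\Xi)\quad\text{with}\quad\norm{\Xi}_{\mathfrak S}\le4\norm{B}_{\mathfrak B}.
\]
All the spaces in the statement lie continuously between $\Hil^+$ and $\Hil^-$.
For small $\varepsilon$, the operator $W=1+\Xi$ is therefore an automorphism of each of them.
Finally,
\[
(\Ac'+B)W-W\Ac'=(B+B\Xi)-[\Ac',\Gamma(B+B\Xi)]
\]
is bounded on $\Hil$.
Hence so is $R=W^{-1}\big((\Ac+B)W-W\Ac\big)$.
\end{proof}

\setlength{\parskip}{0pt}
\end{document}
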